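# A short proof that critical points are the only obstruction to dominated splitting in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valenzuela-Henríquez proved that a dissipative rank-two cocycle without attractors has a dominated splitting if and only if it has no critical points. This applies to the Julia set of every dissipative complex Hénon map. We give a short, self-contained proof, which yields the equivalence for each fixed choice of the parameters that define critical points. After a scalar rescaling, the absence of critical points means that the length of a nonzero vector never attains a maximum along its orbit. In a suitable norm it then has no local maximum, and the two invariant lines come from nested compact sets.

## 1. The theorem

### Definitions

Let $f$ be a homeomorphism of a compact Hausdorff space $X$. Let $V\to X$ be a complex or real vector bundle of rank two, with a continuous inner product. A *cocycle* $A$ is a continuous family of linear isomorphisms $A_x:V_x\to V_{fx}$. Its iterates are $A^n_x:V_x\to V_{f^nx}$ for $n\in\mathbb Z$. The modulus of a determinant is computed in orthonormal bases.

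The cocycle is *dominated* if there are an invariant splitting into lines $V_x=E_x\oplus F_x$ and an integer $l\ge1$ such that

$$\|A^l|_{E_x}\|<\tfrac12\,\|A^l|_{F_x}\|\qquad\text{for all }x\in X. \tag{1}$$

Multiplying each $A_x$ by a nonzero scalar does not affect this condition.

For a unit vector $v\in V_x$ and $n\in\mathbb Z$, put

$$g(n,v)=\frac{|\det A^n_x|}{\|A^n_xv\|^2}.$$

This is the norm of the spherical derivative, at $[v]$, of the projective map induced by $A^n_x$. Indeed, for $M(z)=(pz+q)/(rz+s)$,

$$|M'(z)|\,\frac{1+|z|^2}{1+|M(z)|^2}=\frac{|ps-qr|\,(1+|z|^2)}{|pz+q|^2+|rz+s|^2}.$$

Given $\beta=(\beta_-,\beta_+)$, the *critical set* $\operatorname{Crit}(\beta)$ consists of the points $x$ for which some unit vector $v\in V_x$ satisfies

$$g(n,v)\ge\beta_+^{\,n}\quad\text{and}\quad g(-n,v)\ge\beta_-^{-n}\qquad\text{for all }n\ge0. \tag{2}$$

A *complex Hénon map* is a finite composition of maps $(z,w)\mapsto(w,p(w)-az)$ of $\mathbb C^2$, where $a\neq0$ and $p$ is a polynomial of degree at least two. Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbit, respectively. The Julia set $J=\partial K^+\cap\partial K^-$ is compact and invariant [BS].

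### Statement

**Theorem 1.** *Let $0<b<1$, and suppose that $|\det A^n_x|\le Cb^n$ for all $x\in X$ and $n\ge0$. Assume one of the following.*

* **(a)** *For every $f$-invariant probability measure, the upper Lyapunov exponent $\lambda^+(x)=\lim_{n\to+\infty}\frac1n\log\|A_x^n\|$ is nonnegative almost everywhere.*
* **(b)** *$f$ is a complex Hénon map, $A=Df$ with the Euclidean metric, and $X$ is $J$ or a compact invariant subset of $J$.*

*Fix any $\beta$ with $b<\beta_+\le\beta_-\le1$. Then $A$ is dominated if and only if $\operatorname{Crit}(\beta)=\emptyset$.*

### Previous results

Pujals and Rodriguez Hertz [PRH] introduced critical points as the obstruction to domination for dissipative surface diffeomorphisms. As reported in [V], their proof used the Pujals–Sambarino theorem, and Crovisier [C] later removed this dependence.

Adapting Crovisier's ideas, Valenzuela-Henríquez [V] proved that $A$ is dominated if and only if $\operatorname{Crit}(\beta)$ is empty for *all* $\beta$ with $b<\beta_+\le\beta_-<1$. His Main Theorem is the case $X=J$ of (b). His Theorem A treats cocycles with "no attractors", meaning that $\lambda^-<0\le\lambda^+$ for every invariant measure, which implies (a). Theorem 1 therefore contains both results.

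The proof in [V] is the only earlier proof of these two statements that I know. It has the following ingredients:

* a projective characterization of domination, proved with moduli of annuli;
* "blocks of domination", obtained from Oseledets' theorem and Pliss's lemma;
* a criterion for negative exponents, proved with ergodic decomposition and Birkhoff's theorem;
* separate arguments on and off the supports of invariant measures;
* a selection lemma for real sequences and a construction of "critical pairs".

Crovisier and Pujals [CP] recently simplified the theory on real surfaces by changing the definition: their critical set is $\operatorname{Crit}(1,1)$. They prove the equivalence when all powers of $f$ are "far from homotheties". They verify this hypothesis outside the basins of sinks under a quantitative dissipation condition. Their definition drops the exponential backward growth in (2), so their theorem does not provide the critical points required in [V].

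The relation between hyperbolicity and the absence of bounded vector orbits is classical, and is due to Sacker and Sell [SS1], Selgrade [S] and Mañé [M]. For $2\times2$ cocycles with $|\det|=1$, Damanik, Fillman, Lukic and Yessen [DFLY, Theorem 1.2] give a complete elementary proof. It first establishes exponential growth of norms, then convergence of singular directions, and then transversality and decay estimates for the limiting directions.

### What is new

The contribution is the proof, together with the statement for each fixed $\beta$. There are two simplifications.

1. Rescaling $A$ to have constant Jacobian $\beta_+$ reduces the existence of a critical point to the existence of a vector that is longest in its orbit.
2. The resulting linear problem is solved by one inequality, (4) below. It gives the invariant lines, their transversality and their rates together, without the singular-direction estimates of [DFLY].

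None of the ingredients of [V] listed above is needed, and no criterion for domination or hyperbolicity is quoted. Beyond compactness and linear algebra, case (a) uses one weak-$*$ limit of measures and bounded convergence. Case (b) uses the mean value inequality.

Several devices are borrowed. Proposition 2 is a statement of Sacker–Sell–Selgrade–Mañé type, and its opening compactness argument is the classical one. Scalar rescaling underlies the Sacker–Sell spectrum [SS2], and [CP] notes that (2) with $\beta=(1,1)$ reads $\|A^nv\|^2\le|\det A^n|$. Norms built from finite orbit segments are standard, and (4) is the bundle analogue of uniform expansivity for operators [EH].

Sections 2–4 contain the whole proof. Section 5 gives complements.

## 2. A trichotomy

**Proposition 2.** *Let $B$ be a cocycle with $|\det B_x|\le1$ for all $x$. Then at least one of the following holds.*

* **(i)** *Some unit vector $v$ satisfies $\|B^nv\|\le1$ for all $n\in\mathbb Z$.*
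* **(ii)** *For every $\varepsilon>0$ there are $y\in X$ and $m\ge1$ such that $\|B^m_{f^{jm}y}\|\le\varepsilon$ for all $j\ge0$.*
* **(iii)** *$B$ is dominated, with a continuous splitting.*

*Proof.* Suppose that (i) and (ii) fail.

**Step 1: a norm with no local maxima along orbits.** Since (i) fails, the open sets $\{v:\|B^nv\|>\|v\|\}$, $n\in\mathbb Z$, cover the compact unit sphere bundle. So there is $N\ge1$ such that

$$\max_{|n|\le N}\|B^nv\|>\|v\|\qquad\text{for all }v\ne0. \tag{3}$$

Put

$$T=B^N,\qquad h=f^N,\qquad |v|=\max_{0\le j<N}\|B^jv\|.$$

Then $|\cdot|$ is a continuous norm on $V$, and $\|v\|\le|v|\le c\|v\|$ for some constant $c$.

Given $v\neq0$, choose $j\in[0,N)$ with $\|B^jv\|=|v|$ and apply (3) to $B^jv$. This gives $i\in[-N,2N)$ with $\|B^iv\|>|v|$. The index $i$ cannot lie in $[0,N)$, so $|T^{-1}v|>|v|$ or $|Tv|>|v|$. By compactness again, there is $\theta>1$ such that

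$$\max\bigl(|T^{-1}v|,\,|Tv|\bigr)\ge\theta|v|\qquad\text{for all }v\in V. \tag{4}$$

Say that a nonzero vector $v$ *rises* if $|Tv|\ge|v|$, and *falls* if $|Tv|\le|v|$. If $v$ rises, then (4) applied to $Tv$ forces $|T^2v|\ge\theta|Tv|$, so $Tv$ rises. If $v$ falls, then (4) forces $|T^{-1}v|\ge\theta|v|$, so $T^{-1}v$ falls. By induction,

$$v\text{ rises}\ \Longrightarrow\ |T^{n+1}v|\ge\theta\,|T^nv|\quad\text{for all }n\ge1, \tag{R}$$

$$v\text{ falls}\ \Longrightarrow\ |T^{n+1}v|\le\theta^{-1}|T^nv|\quad\text{for all }n\le-1. \tag{F}$$

**Step 2: every fibre contains a falling vector and a rising vector.** Suppose that no vector of $V_x$ falls. Then all its nonzero vectors rise, and (R) gives $\|T^nv\|\ge c^{-1}\theta^{n-1}\|v\|$ for all $v\in V_x$ and $n\ge1$. For large $n$ this contradicts $|\det T^n_x|\le1$.

Suppose that no vector of $V_x$ rises. Then all its nonzero vectors fall. By (F) and the invertibility of $T$, every point $h^{-n}x$ with $n\ge1$ lies in the closed set

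$$Z=\{z\in X:\ |Tw|\le\theta^{-1}|w|\text{ for all }w\in V_z\}.$$

Let $y$ be a cluster point of the sequence $(h^{-n}x)_{n\ge1}$. Each $h^jy$ is also a cluster point, so it lies in $Z$. Hence $\|T^k_{h^jy}\|\le c\,\theta^{-k}$ for all $j,k\ge0$. Taking $m=kN$ with $k$ large gives (ii), a contradiction.

**Step 3: the splitting.** Fix $x$, and let $S_x$ be the unit sphere of $V_x$. For $n\ge0$ consider the compact sets

$$P_n=\{v\in S_x:\ T^nv\text{ falls}\},\qquad Q_n=\{v\in S_x:\ T^{-n}v\text{ rises}\}.$$

They are nonempty by Step 2, and they decrease with $n$ by (F) and (R). Choose $e\in\bigcap_n P_n$ and $u\in\bigcap_n Q_n$. By (F) and (R) again,

$$|T^{n+1}e|\le\theta^{-1}|T^ne|,\qquad |T^{n+1}u|\ge\theta\,|T^nu|\qquad\text{for all }n\in\mathbb Z. \tag{5}$$

Thus $e$ and $u$ span distinct lines $E_x$ and $F_x$. Writing a vector in the basis $e,u$, we see from (5) that $E_x$ is exactly the set of vectors in $V_x$ with bounded forward $B$-orbit. Likewise, $F_x$ is the set of those with bounded backward $B$-orbit. Both line fields are therefore $B$-invariant. Moreover,

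$$\|B^{kN}|_{E_x}\|\le c\,\theta^{-k},\qquad\|B^{kN}|_{F_x}\|\ge c^{-1}\theta^k\qquad(x\in X,\ k\ge0),$$

which gives (1) with $l=kN$ for large $k$.

Finally, $E=\{v:|T^nv|\le|v|\text{ for all }n\ge0\}$ is closed in $V$, and similarly so is $F$. The two line fields have closed graphs in the compact projective bundle, so they are continuous. ∎

## 3. The role of hypotheses (a) and (b)

Call $x\in X$ *contracting* if there are $m\ge1$ and $D\ge1$ such that

$$\prod_{j=0}^{k-1}\|A^m_{f^{jm}x}\|\le D\,2^{-k}\qquad\text{for all }k\ge0. \tag{6}$$

Hypotheses (a) and (b) enter only through the following lemma.

**Lemma 3.** *Under either (a) or (b), no point of $X$ is contracting.*

*Proof.* Suppose that $x$ satisfies (6), and put $h=f^m$.

**(a)** Let $\nu$ be a weak-$*$ cluster point of the measures $\frac1k\sum_{j<k}\delta_{h^jx}$. It is $h$-invariant, and (6) gives $\int\log\|A^m\|\,d\nu\le-\log2$. By submultiplicativity and invariance,

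$$\int\frac1k\log\|A^{km}\|\,d\nu\le-\log2\qquad\text{for all }k\ge1.$$

The measure $\mu=\frac1m\sum_{i<m}f^i_*\nu$ is $f$-invariant, and $\nu\le m\mu$. By (a), the integrands therefore converge $\nu$-almost everywhere to $m\lambda^+\ge0$. They are uniformly bounded, so bounded convergence gives a contradiction.

**(b)** The function $\|Dh\|$ is continuous and positive, and $X$ is compact. So there is $r>0$ such that $\|Dh_z\|\le2\|Dh_y\|$ whenever $y\in X$ and $\|z-y\|\le r$. Let $\|z-x\|\le r/D$. The mean value inequality and (6) give, by induction on $k$,

$$\|h^kz-h^kx\|\le2^k\Bigl(\prod_{j<k}\|Dh_{h^jx}\|\Bigr)\|z-x\|\le r.$$

Thus $z$ has a bounded forward orbit under $h$, and hence under $f$. So $x$ is an interior point of $K^+$, contradicting $x\in J\subset\partial K^+$. ∎

## 4. Proof of Theorem 1

### No critical point implies domination

Assume that $\operatorname{Crit}(\beta)=\emptyset$. Put $t=\beta_+$ and

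$$B_x=\Bigl(\frac{t}{|\det A_x|}\Bigr)^{1/2}A_x .$$

Then $|\det B_x|=t\le1$, and $B^n_x=(t^n/|\det A^n_x|)^{1/2}A^n_x$ for all $n\in\mathbb Z$. For unit vectors $v$, and using $t>b$, we get

$$g(n,v)=\frac{t^n}{\|B^nv\|^2}\quad(n\in\mathbb Z),\qquad\qquad\|A^n_x\|\le\sqrt C\,\|B^n_x\|\quad(n\ge0). \tag{7}$$

Apply Proposition 2 to $B$.

In case (i), (7) gives $g(n,v)\ge t^n$ for all $n\in\mathbb Z$. Since $t=\beta_+\le\beta_-$, the vector $v$ satisfies (2), contrary to our assumption.

In case (ii), take $\varepsilon=1/(2\sqrt C)$. Then (7) shows that $y$ is contracting, contrary to Lemma 3.

So $B$ is dominated, and therefore so is $A$.

### Domination implies no critical point

Assume (1). For unit vectors $e\in E_y$ and $u\in F_y$,

$$\|A^l_y\|\,\|u-e\|\ge\|A^lu\|-\|A^le\|\ge\tfrac12\|A^lu\|\ge\tfrac12\|(A_y^l)^{-1}\|^{-1}.$$

By compactness of $X$, the angle between $E_y$ and $F_y$ is bounded below. The two projections of the splitting are therefore uniformly bounded. Together with (1), this gives a constant $L$ such that

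$$\|A^m_y\|\le L\,\|A^m|_{F_y}\|\qquad\text{for all }y\in X\text{ and all positive multiples }m\text{ of }l. \tag{8}$$

Suppose that a unit vector $v\in V_x$ satisfies (2). We claim that $v\in F_x$. Otherwise, write $v=\alpha e+\gamma u$ with unit vectors $e\in E_x$, $u\in F_x$ and with $\alpha\ne0$. For $n=-kl$, condition (1) gives $\|A^ne\|\ge2^k\|A^nu\|$, so

$$\|A^nv\|\ge(2^k|\alpha|-|\gamma|)\,\|A^nu\|.$$

Since $|\det A_x^n|\,\|v\wedge u\|=\|A^nv\wedge A^nu\|\le\|A^nv\|\,\|A^nu\|$, it follows that

$$g(n,v)\le\frac{\|A^nu\|}{\|v\wedge u\|\,\|A^nv\|}\longrightarrow0\qquad(k\to\infty).$$

But (2) gives $g(n,v)\ge1$ for $n\le0$. This proves the claim.

The forward inequality in (2) now gives

$$\|A^n|_{F_x}\|^2=\frac{|\det A^n_x|}{g(n,v)}\le C\,(b/\beta_+)^n\qquad(n\ge0).$$

Since $b<\beta_+$, we can choose a positive multiple $m$ of $l$ with $L(b/\beta_+)^{m/2}\le\frac12$. Norms multiply along the invariant line field $F$, so (8) yields

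$$\prod_{j<k}\|A^m_{f^{jm}x}\|\le L^k\,\|A^{km}|_{F_x}\|\le\sqrt C\,2^{-k}.$$

Thus $x$ is contracting, contrary to Lemma 3. ∎

## 5. Complements

### Invariant sets without sinks

The abstract of [V] and the paper [PRH] are phrased in terms of periodic sinks. The proof covers that setting too.

**Corollary 4.** *Theorem 1 remains true if (a) or (b) is replaced by the following hypothesis: $A=Df$, where $f$ is a biholomorphism of a complex surface or a $C^1$ diffeomorphism of a real surface, and $X$ is a compact invariant set containing no periodic sink.*

*Proof.* It suffices to show that a contracting point $x$ produces a sink in $X$. The argument is standard. With $m$ as in (6), put $h=f^m$ and

$$a_k=(3/2)^k\prod_{j<k}\|Dh_{h^jx}\|.$$

This positive sequence tends to zero, so infinitely many $k$ satisfy $a_{k+i}\le a_k$ for all $i\ge0$. Call these times good.

Choose $r>0$ so that each closed ball $\overline B(y,r)$ with $y\in X$ is compact and $h$ is $\frac54\|Dh_y\|$-Lipschitz on it. Let $k$ be good. By induction on $i$, the map $h^i$ is Lipschitz on $\overline B(h^kx,r)$ with constant

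$$(5/4)^i\prod_{j<i}\|Dh_{h^{k+j}x}\|\le(5/6)^i.$$

By compactness there are good times $k<k'$ with $d(h^kx,h^{k'}x)<r/6$. Then $h^{k'-k}$ is a contraction of $\overline B(h^kx,r)$ into its interior. Its fixed point is a periodic sink of $f$. It is a limit of iterates of $x$, so it lies in $X$. ∎

### The case $\beta=(1,1)$

Here the equivalence holds for every rank-two cocycle, without dissipation, (a) or (b). The rescaled cocycle has $|\det B|=1$, so $\|B^m_y\|\ge1$ and case (ii) of Proposition 2 is impossible. Conversely, if $A$ is dominated, the claim in Section 4 puts a critical vector in $F_x$. The same claim for $A^{-1}$ puts it in $E_x$, which is absurd.

This recovers the equivalence in [CP], with domination understood as in (1), without the "far from homotheties" hypothesis. After rescaling, this case is the classical criterion stated in [DFLY, Theorem 1.2].

### The hypotheses are needed

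Let $X$ be a point. The matrix $A=\operatorname{diag}(b,1)$ is dominated and satisfies (a), but $v=(0,1)$ has $g(n,v)=b^n$ for all $n\in\mathbb Z$. So Theorem 1 fails at $\beta_+=b$.

The matrix $A=\sqrt b\,I$ is not dominated, and $g\equiv1$, so $\operatorname{Crit}(\beta)=\emptyset$ whenever $\beta_-<1$. So the exclusion of attractors cannot be dropped.

## References

[BS] E. Bedford and J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$: currents, equilibrium measure and hyperbolicity*, Invent. Math. 103 (1991), 69–99.

[C] S. Crovisier, *Sur la notion de criticalité de Pujals–Rodriguez Hertz*, preprint, as cited in [V].

[CP] S. Crovisier and E. Pujals, *Critical set for surface diffeomorphisms revisited*, arXiv:2601.08208 (2026).

[DFLY] D. Damanik, J. Fillman, M. Lukic and W. Yessen, *Characterizations of uniform hyperbolicity and spectra of CMV matrices*, arXiv:1409.6259 (2014).

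[EH] M. Eisenberg and J. H. Hedlund, *Expansive automorphisms of Banach spaces*, Pacific J. Math. 34 (1970), 647–656.

[M] R. Mañé, *Quasi-Anosov diffeomorphisms and hyperbolic manifolds*, Trans. Amer. Math. Soc. 229 (1977), 351–370.

[PRH] E. R. Pujals and F. Rodriguez Hertz, *Critical points for surface diffeomorphisms*, J. Mod. Dyn. 1 (2007), 615–648.

[S] J. F. Selgrade, *Isolated invariant sets for flows on vector bundles*, Trans. Amer. Math. Soc. 203 (1975), 359–390.

[SS1] R. J. Sacker and G. R. Sell, *Existence of dichotomies and invariant splittings for linear differential systems I*, J. Differential Equations 15 (1974), 429–458.

[SS2] R. J. Sacker and G. R. Sell, *A spectral theory for linear differential systems*, J. Differential Equations 27 (1978), 320–358.

[V] F. Valenzuela-Henríquez, *On critical point for two dimensional holomorphics systems*, arXiv:1105.0605 (2011). Comparisons in the text refer to this version.
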